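\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\m{\mathfrak{m}}
\def\M{\mathfrak{M}}
\def\ep{\epsilon}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The shape invariant of symplectic ellipsoids in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hind and Zhang determined the area classes of Lagrangian tori in four-dimensional ellipsoids with integer ratio. We solve the same problem in every dimension, for ellipsoids with suitable integer ratios lying outside finitely many hyperplanes. In dimension six this includes $E(1,k,k')$ for all integers $4\le k\le k'$. The answer is again the union of a triangle and an infinite strip. The obstructions come from a period identity which holds for non-monotone tori.
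\end{abstract}

\maketitle

\section{Introduction}

Every open subset of $\C^n$ contains small Lagrangian tori, but a bounded one restricts the areas of the disks which its tori bound. The set of area classes that occur is the shape invariant of Sikorav \cite{Sik} and Eliashberg \cite{Eli}. In dimension four it was computed for balls and polydisks by Hind and Opshtein \cite{HO}, and for ellipsoids $E(a,b)$ with $\frac ba\in\N_{\ge2}$ by Hind and Zhang \cite{HZ1}. The latter computation was recently extended to all real $\frac ba\ge2$ in \cite{HZ2}, building on an intersection theorem of Hind and Kerman \cite{HK}. These arguments are specific to dimension four. In higher dimensions the monotone classes are governed by the Lagrangian capacity, which was found for balls by Cieliebak and Mohnke \cite{CM} and for ellipsoids by Faisal and Li \cite{FL}. Here we determine the non-monotone classes as well, for a large family of ellipsoids in each dimension.

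Let $n\ge2$ and let $p=(\pi|z_1|^2,\dots,\pi|z_n|^2)$ be the moment map of $\C^n$. For $0<a_1\le\dots\le a_n$ put
\[ E(a)=E(a_1,\dots,a_n)=\Big\{\frac{p_1}{a_1}+\dots+\frac{p_n}{a_n}<1\Big\}. \]
We write $\N=\{1,2,\dots\}$, and $|\nu|$ for the sum of the entries of a vector $\nu$. An embedded Lagrangian torus $L\subset\C^n$ has an area class $\Omega:H_1(L;\Z)\to\R$ and a Maslov class $\mu:H_1(L;\Z)\to2\Z$. Although $H_1(L;\Z)$ has rank $n$, only two parameters matter.

\begin{lemma}\label{lem-red}
For a Lagrangian torus $L\subset\C^n$, exactly one of the following holds.
\begin{enumerate}
\item There is an integral basis of $H_1(L;\Z)$ consisting of Maslov $2$ classes with areas $r,\dots,r,s$, where $r>0$ and either $s=r$ or $s\ge2r$. The pair $(r,s)$ is determined by $L$, and is called its \emph{type}.
\item The group $\Omega(\ker\mu)$ is dense in $\R$. In this case, up to a change of basis, the pair $(\mu,\Omega)$ is realized by product tori in arbitrarily small balls.
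\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec-red}; compare Chekanov's classification of product tori \cite{Che}. Classes of the second kind are never obstructed. So we define the \emph{reduced shape invariant} of a domain $X\subset\C^n$ by
\[ {\rm Sh}^+(X)=\{(r,s)\mid X\text{ contains a Lagrangian torus of type }(r,s)\}. \]
For $n=2$ this is the definition in \cite{HZ1}.

\subsection{Main results}
Call $k\in\N^{n-2}$ \emph{non-resonant} if the inequality
\begin{equation}\label{eq-nr}
(|k|+2)\max_i\frac{\nu_i}{k_i}\le|\nu|+\frac12
\end{equation}
has $n-2$ linearly independent solutions $\nu\in\Z^{n-2}_{\ge0}$. This is no condition when $n=2$, and it means $k\ge4$ when $n=3$. For each $n$, the resonant vectors lie in finitely many affine hyperplanes (Lemma \ref{lem-nr}).

\begin{theorem}\label{thm-1}
Suppose that $E(a)\subset\C^n$ satisfies one of the following.
\begin{itemize}
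\item[(a)] $a_n\ge\frac32a_{n-1}$, and $k=\big(\frac{a_{n-1}}{a_1},\dots,\frac{a_{n-1}}{a_{n-2}}\big)$ is integral and non-resonant.
\item[(b)] $a_n\le\frac32a_{n-1}$, and $k=\big(\frac{a_n}{a_1},\dots,\frac{a_n}{a_{n-2}}\big)$ is integral.
\end{itemize}
Then
\[ {\rm Sh}^+(E(a))=\Big\{(r,s)\in\R^2_{>0}\ \Big|\ r<r_0\ \text{ or }\ \sum_{i<n}\frac r{a_i}+\frac s{a_n}<1\Big\}\cap\big(\{s\ge2r\}\cup\{s=r\}\big), \]
where the width $r_0$ of the strip is given by
\[ \frac1{r_0}=\frac1{a_1}+\dots+\frac1{a_{n-2}}+\max\Big\{\frac2{a_{n-1}},\frac3{a_n}\Big\}. \]
\end{theorem}

The ratio $a_n/a_{n-1}$ need not be an integer, and nothing is assumed about the isotopy class of the tori. For $n=2$ the theorem contains the computations of ${\rm Sh}^+$ for ellipsoids in \cite{HO,HZ1,HZ2}. Our interest is in $n\ge3$. For example, a torus of type $(r,s)$ fits into $E(1,4,20)$ exactly when $r<\frac23$ or $25r+s<20$.

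The obstructions are instances of inequalities which do not mention an ellipsoid. Put $h_L(\nu)=\max_L\nu\cdot p$.

\begin{theorem}\label{thm-2}
Let $L\subset\C^n$ be a Lagrangian torus of type $(1,s)$ and let $\nu\in\N^n$.
\begin{enumerate}
\item We have $h_L(\nu)\ge|\nu|$.
\item If $s\ge2$, then $h_L(\nu)\ge|\nu|+1$.
\item Let $s\ge2$. Suppose there are linearly independent $\nu^1,\dots,\nu^{n-2}\in\Z_{\ge0}^{n-2}\times\{(0,0)\}$ with $h_L(\nu^i)<|\nu^i|+\frac12$, and $\nu^{n-1}\in\Z_{\ge0}^{n-2}\times\{(1,0)\}$ with $h_L(\nu^{n-1})<|\nu^{n-1}|+1$. Then $h_L(\nu)\ge\nu\cdot(1,\dots,1,s)$.
\end{enumerate}
\end{theorem}

Part (1) is used only for monotone tori, where it is known from \cite{FL}. We include it because our method gives it at no extra cost.

\begin{proof}[Proof of Theorem \ref{thm-1}, assuming Theorem \ref{thm-2} and Proposition \ref{prop-exist}]
Product tori realize the points with $\sum_{i<n}r/a_i+s/a_n<1$, and these include the diagonal points with $r<r_0$. Proposition \ref{prop-exist} gives the rest of the strip.

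Conversely, rescale so that $L\subset E(a)$ has type $(1,s)$. For $\nu\ge0$ nonzero we have $h_L(\nu)<\max_ia_i\nu_i$. By homogeneity and continuity, the conclusions of (1) and (3) extend to $\nu=(1/a_1,\dots,1/a_n)$, for which $h_L(\nu)<1$. So (1) settles the case $s=1$. Assume now that $s\ge2$ and $r_0\le1$.

In case (a) this says $a_{n-1}\le|k|+2$. The solutions of (\ref{eq-nr}), together with $\nu^{n-1}=(k,1,0)$, satisfy the hypotheses of (3). Hence $\sum_{i<n}1/a_i+s/a_n<1$. In case (b) it says $a_n\le|k|+3$, and then $\nu=(k,1,1)$ violates (2).
\end{proof}

\noindent{\bf Applications.} As in dimension four, the shape gives sharp obstructions to embeddings of polydisks $P(c_1,\dots,c_n)=\{p_i<c_i\text{ for all }i\}$.

\begin{theorem}\label{thm-3}
Let $E(a)$ be as in Theorem \ref{thm-1}, with $r_0<1$, and let $s\ge2$. Then $P(1,\dots,1,s)$ embeds symplectically into $E(a)$ if and only if $\sum_{i<n}1/a_i+s/a_n\le1$, that is, if and only if it embeds by inclusion.
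\end{theorem}

\subsection{Discussion}
One would like to know ${\rm Sh}^+(E(a))$ for all $a$, and Theorem \ref{thm-1} falls short of this in two ways. First, in case (a) we cannot treat resonant $k$. In dimension six the missing integer ratios are $a_2/a_1=1,2,3$. Non-resonance makes a certain disk potential linear in all but one of its parameters, and Proposition \ref{prop-pole} depends on this.

Second, for non-integral $k$ our obstructions and constructions need not match, although they can be close. For instance, let $n=3$, $a_3\ge\frac32a_2$, and let $x=a_2/a_1>3$ be real. Theorem \ref{thm-2} (3), with $\nu^1=(1,0,0)$ and $\nu^2=(\lceil x\rceil,1,0)$, shows that the formula of Theorem \ref{thm-1} holds outside the window $r_0\le r<a_1\lceil x\rceil/(\lceil x\rceil+2)$. This window has length less than $2a_1/(x+2)^2$. We do not know the shape inside it.

\subsection{Outline of the proof of Theorem \ref{thm-2}}
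Tonkonog \cite{Ton} showed that the constant terms of the powers of the disk potential are the same for all monotone tori in a given closed manifold. In Section \ref{sec-period} we define such numbers, called periods, for an arbitrary torus, and show that they are Hamiltonian invariants. Virtual techniques enter only through Fukaya's cyclic $A_\infty$ algebra \cite{Fuk10}.

Let $T$ be a monotone product torus. Then $L\times T$ and $T\times L$ are Hamiltonian isotopic, whatever $L$ is. In Section \ref{sec-id} we compare their periods in a compactification with one divisor for each of several vectors $\nu^i$. If the $h_L(\nu^i)$ are small and $s\ge2$, then only disks with boundary in a sublattice of rank $n-1$ contribute. As in \cite{HO,HZ1}, the reason is that every Maslov $2$ class of positive area has area at least $1$. The outcome is a Laurent polynomial in $n-1$ variables with prescribed constant terms, and Section \ref{sec-laurent} shows that it cannot exist. Section \ref{sec-proof} concludes the proof and constructs the tori in the strip.

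\section{Reduction of the shape invariant}\label{sec-red}

\begin{proof}[Proof of Lemma \ref{lem-red}]
By \cite[Theorem 1.16]{CM} there is a Maslov $2$ class of positive area. The areas of all Maslov $2$ classes form a coset of $\Gamma=\Omega(\ker\mu)$. If $\Gamma=0$ we are in case (1) with $s=r$.

Let $\Gamma=d\Z$ with $d>0$, and let $r$ be the element of the coset in $(0,d]$. Then $\Omega=\frac r2\mu+d\,l$, where $l\in H^1(L;\Z)$ and $(\frac12\mu,l):H_1(L;\Z)\to\Z^2$ is onto. Any two surjections $\Z^n\to\Z^2$ differ by an automorphism of $\Z^n$. So there is a Maslov $2$ basis on which $l$ takes the values $0,\dots,0,1$, and $s=r+d$. Conversely, any basis as in (1) with $s\ge2r$ has $s-r=d$ and $r\in(0,d]$.

If $\Gamma$ is dense, take a primitive $f_2\in\ker\mu$ of small positive area and extend it to a basis $f_2,\dots,f_n$ of $\ker\mu$. After adding multiples of $f_2$, all these have small nonnegative area. With a Maslov $2$ class $e$ of small positive area, the basis $e,e+f_2,\dots,e+f_n$ gives (2).
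\end{proof}

\begin{lemma}\label{lem-nr}
There is a constant $C_n$ such that every resonant $k\in\N^{n-2}$ satisfies $|u\cdot k|\le C_n$ for some nonzero $u\in\Z^{n-2}$ with all $|u_i|\le C_n$.
\end{lemma}

\begin{proof}
Let $\Sigma\ni0$ be the simplex with vertices $-\frac12e_1,\dots,-\frac12e_{n-2},\frac14k$. The convex function $(|k|+2)\max_i(\nu_i/k_i)^+-|\nu|$ equals $\frac12$ at each vertex. So the lattice points of $\Sigma$, which are nonnegative, solve (\ref{eq-nr}). If $k$ is resonant, they lie in the kernel of a linear function $\chi\ne0$, and we may assume $\max_\Sigma\chi\ge-\min_\Sigma\chi$. Let $v$ be a vertex maximizing $\chi$. Then $\chi>0$ on the interior of $\frac12(v+\Sigma)\subset\Sigma$, so this interior has no lattice points. By the flatness theorem (see \cite{KL}), its width in some integer direction $u\neq0$ is bounded in terms of $n$. Evaluating $u$ at the vertices of $\Sigma$ gives the claim.
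\end{proof}

\section{Cyclic $A_\infty$ algebras and periods}\label{sec-period}

\subsection{Background}
Let $\mathcal L$ be a Lagrangian $N$-torus, with an orientation and a spin structure, in a closed symplectic manifold $(Z,\omega)$. Put $V=H^1(\mathcal L;\R)$ and $H=H^*(\mathcal L;\R)=\bigwedge V$. A \emph{cochain} is a sequence of maps $\phi_k:H[1]^{\otimes k}\to H[1]$, $k\ge0$. We use Koszul signs for the shifted grading, and write $\circ$ and $[\,,]$ for the Gerstenhaber composition and bracket. The wedge product, with the signs of \cite{Fuk10}, is a cochain $\m^{\rm cl}$. Call $\phi$ \emph{admissible of class} $\beta\in H_2(Z,\mathcal L;\Z)$ if
\begin{itemize}
\item[(U)] $\phi_k$ vanishes when one of its inputs is $1$;
\item[(C)] the Poincar\'e pairing $\langle\phi_k(x_1,\dots,x_k),x_0\rangle$ is cyclically symmetric;
\item[(D)] $\sum_{i=0}^k\phi_{k+1}(x_1,\dots,x_i,v,x_{i+1},\dots,x_k)=v(\partial\beta)\,\phi_k(x_1,\dots,x_k)$ for $v\in V$.
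\end{itemize}
Condition (D) reads $[\phi,v]=v(\partial\beta)\phi$. The bracket of admissible cochains is admissible, and the classes add.

Fix $E_0>0$. Let $\mathcal R$ be the real algebra spanned by $1$ and monomials $z^\beta$ with $\omega(\beta)>0$, modulo those with $\omega(\beta)\ge E_0$. A \emph{structure} is a finite sum $\m=\m^{\rm cl}+\sum_{\beta\ne0}z^\beta\m_\beta$ with $\m\circ\m=0$ over $\mathcal R$, where $\m_\beta$ is admissible of class $\beta$ and $\m_{k,\beta}$ has unshifted degree $2-k-\mu(\beta)$. Its \emph{support} is the set of $\beta\neq0$ with $\m_\beta\ne0$. A \emph{pseudo-isotopy} is a smooth path of structures $\m^\tau$, $\tau\in[0,1]$, with $\partial_\tau\m^\tau=[\m^\tau,\mathfrak c^\tau]$. Here $\mathfrak c^\tau=\sum_{\beta\ne0}z^\beta\mathfrak c^\tau_\beta$ is a finite sum of admissible cochains of degree $1-k-\mu(\beta)$.

For a compatible almost complex structure $J$, let $\mathcal G_J$ be the monoid generated by the classes of nonconstant $J$-holomorphic disks and spheres.

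\begin{theorem}[Fukaya \cite{Fuk10}]\label{thm-fuk}
Given $J_0$, $J_1$ and $E_0$, there is a pseudo-isotopy $\m^\tau$ with the following properties for $i=0,1$. The support of $\m^i$ lies in $\mathcal G_{J_i}$. If $\beta$ is indecomposable in $\mathcal G_{J_i}$, with $\mu(\beta)=2$ and $\partial\beta\neq0$, and its disks are regular, then $\m^i_{0,\beta}\in H^0=\R$ is the signed count of these disks through a point of $\mathcal L$.
\end{theorem}

The operations and the pseudo-isotopy are built on the de Rham complex, one class $\beta$ at a time, in Sections 7 and 11 of \cite{Fuk10}, and are transferred to $H$ in Section 10. For a flat metric the harmonic forms are a subalgebra, so the part of class $0$ is $\m^{\rm cl}$. The divisor axiom (D) comes from compatibility with forgetting boundary points \cite[Section 13]{Fuk10}. It is treated in detail, also for pseudo-isotopies and for the transfer, in \cite{Yuan}.

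\subsection{Periods}
For a structure $\m$ put $\mathcal W=\sum_{\mu(\beta)=2}\m_{0,\beta}z^\beta\in\mathcal R$.

\begin{prop}\label{prop-period}
To each structure $\m$ one can assign $G=1+\sum_{\beta\ne0}G_\beta z^\beta\in\mathcal R$ with the following properties.
\begin{enumerate}
\item If $G_\beta\ne0$, then $\beta$ is a sum of classes in the support of $\m$, at least $\mu(\beta)/2$ of which have Maslov index $\le0$.
\item If $\partial\alpha=0$, the coefficient $\Pi(\alpha)$ of $z^\alpha$ in $Ge^{\mathcal W}$ is invariant under pseudo-isotopy.
\end{enumerate}
\end{prop}

We call $\Pi(\alpha)$ a \emph{period}. It is a Chern number of the family of all rank one local systems on $\mathcal L$. The sum over trees below is a form of the Chern character for curved $A_\infty$ algebras of Nikolov and Zahariev \cite{NZ}.

\begin{proof}
Let $v_1,\dots,v_N$ be a basis of $V$. Give $S=\mathcal R\otimes\bigwedge(\xi_1,\dots,\xi_N)\otimes\Omega^*([0,1])$ the differential which extends the de Rham differential by $d\xi_i=0$ and $dz^\beta=z^\beta\sum_iv_i(\partial\beta)\xi_i$. Given a pseudo-isotopy, put
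\[ \M=d+F+\m^\tau+d\tau\,\mathfrak c^\tau,\qquad F=\sum_i\xi_iv_i, \]
where $d$ has one input and $F$ has none. By (D), the bracket with $F$ cancels the differentials of the monomials $z^\beta$. Hence $\M$ is a curved $A_\infty$ structure on $S\otimes H$.

Write $X^k$ for $k$ inputs equal to $X$. With a formal variable $u$, the equation
\begin{equation}\label{eq-fix}
X=u\sum_{k\text{ even}}\M_k(X^k)
\end{equation}
has a unique solution $X\in u(S\otimes H)[[u]]$, and $X$ has even unshifted degree. Let $O=\sum_{k\text{ odd}}\M_k(X^k)$. Summing the $A_\infty$ relations with an even number of inputs $X$ gives
\[ \sum_{i+j\text{ even}}(-1)^i\,\M(X^i,u^{-1}X,X^j)+\sum_{i+j\text{ odd}}(-1)^i\,\M(X^i,O,X^j)=0. \]
The first sum equals $u^{-1}O$. So $O=0$, by induction on the power of $u$. By (U) and (C), an admissible cochain has $\int_{\mathcal L}\phi_k=0$ for $k\ge1$. Therefore $d\int_{\mathcal L}X=\pm\int_{\mathcal L}O=0$. If $\partial\alpha=0$ then $dz^\alpha=0$, so the coefficient of $z^\alpha\xi_1\cdots\xi_N$ in $\int_{\mathcal L}X$ does not depend on $\tau$.

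We compute this coefficient for fixed $\tau$. Let $c\in u\mathcal R[[u]]$ solve $c=u(\mathcal W+c^2)$ and write $X=c\cdot1+X'$. By (U), $X'$ solves (\ref{eq-fix}) with $\M_0$ replaced by $\M_0-\mathcal W\cdot1$, and with $u$ replaced by
\[ u'=\frac u{1-2uc}=u\,(1-4u^2\mathcal W)^{-1/2}. \]
Thus $X'$ is a sum over rooted planar trees in which each vertex has an even number of inputs and carries a factor $u'$. Each leaf is either $F$ or some $z^\beta\m_{0,\beta}$ with $\mu(\beta)\le0$.

A tree with $\sigma$ vertices and total class $\beta$ has output of degree $\sigma+1-\mu(\beta)$. To contribute, it must have $\sigma=2N+\mu(\beta)-1$ and exactly $N$ leaves $F$. Every vertex which is not a leaf has at least two inputs. So there are at least $(\sigma+1)/2=N+\mu(\beta)/2$ leaves.

Let $\mathcal T_\beta$ be the total contribution of the trees of class $\beta$, without the factor $(u')^\sigma$. Then $\mathcal T_0\ne0$, since it is a Catalan number times the coefficient of $\xi_1\cdots\xi_N$ in $\int_{\mathcal L}F^N$. Put
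\[ \rho(\beta)=2^{\mu(\beta)}\,\Gamma\big(N+\tfrac{\mu(\beta)-1}2\big),\qquad G_\beta=\frac{\rho(0)\,\mathcal T_\beta}{\rho(\beta)\,\mathcal T_0}. \]
The count of leaves gives (1). Since
\[ (1-4u^2\mathcal W)^{-\sigma/2}=\sum_k\frac{\Gamma(\sigma/2+k)}{\Gamma(\sigma/2)}\,\frac{(4u^2\mathcal W)^k}{k!}, \]
the invariant coefficient equals $u^{2N+\mu(\alpha)-1}\,\mathcal T_0\,\rho(\alpha)\rho(0)^{-1}\,\Pi(\alpha)$. This gives (2).
\end{proof}

\subsection{Removing classes of high Maslov index}
We use an algebraic form of Fukaya's observation \cite{Fuk06} that disks of high Maslov index on an aspherical Lagrangian are homologically trivial.

\begin{lemma}\label{lem-exact}
Let $\phi$ be admissible of class $\beta$ and degree $2-k-\mu(\beta)$, where $\mu(\beta)\ge4$ and $\partial\beta\ne0$. If $[\m^{\rm cl},\phi]=0$, then $\phi=[\m^{\rm cl},\psi]$ with $\psi$ admissible of class $\beta$.
\end{lemma}

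\begin{proof}
The pairing identifies cochains satisfying (U) with functionals on the normalized Hochschild chain complex $C=\bigoplus_kH\otimes\bar H[1]^{\otimes k}$, where $\bar H=H/\R1$. Shuffling with elements of $V$ has degree $0$, and makes $C$ a complex of $\Sym V$-modules. These modules are free, because $\Sym V$ is a Hopf subalgebra of the shuffle algebra \cite[Theorem 4.4]{MM}. The shuffle map $H\otimes\Sym V\to C$ is a quasi-isomorphism \cite[Section 5.4]{Lod}. Its cone is an acyclic complex of free modules over a ring of finite global dimension, and so is contractible.

Condition (D) says that a functional descends to $C_\beta=C\otimes_{\Sym V}\R$, where $v$ acts on $\R$ by $v(\partial\beta)$. By the above, $C_\beta$ has homology $H$, in degrees $0,\dots,N$. The cocycle $\phi$ is a functional on degree $N-2+\mu(\beta)>N$. Hence it has a primitive $\psi'$ satisfying (U) and (D).

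To achieve (C), choose $v\in V$ with $v(\partial\beta)=1$. Let $\Theta:C\to C$ be the Connes operator followed by multiplication by $v$, that is,
\[ \Theta(x_0\otimes\dots\otimes x_k)=\sum_{i=0}^k\pm\, v\otimes x_i\otimes\dots\otimes x_k\otimes x_0\otimes\dots\otimes x_{i-1}. \]
It commutes with the differential and with $\Sym V$, and composition with $\Theta$ makes any functional cyclic. By (C) and (D) we have $\phi\,\Theta=\phi$. So $\psi=\psi'\Theta$ is an admissible primitive.
\end{proof}

\begin{cor}\label{cor-gauge}
Let $\kappa:H_2(Z,\mathcal L;\Z)\to\R$ be a homomorphism which is positive on each nonzero $\beta\in\mathcal G_J$ having $\mu(\beta)\le2$ or $\partial\beta=0$. Then any structure supported in $\mathcal G_J$ is connected by pseudo-isotopies to one supported in $\mathcal G_J\cap\{\kappa>0\}$. The terms of indecomposable Maslov $2$ classes are unchanged.
\end{cor}

\begin{proof}
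Let $\beta$ have least area among the classes in the support with $\kappa\le0$. It is not a sum of two classes in the support, so $[\m^{\rm cl},\m_\beta]=0$. By Lemma \ref{lem-exact}, $\m_\beta=[\m^{\rm cl},\psi]$. The pseudo-isotopy $\exp(\tau\,{\rm ad}(z^\beta\psi))\m$ removes the term of class $\beta$, and otherwise changes only classes $\beta+\beta'$ with $0\neq\beta'\in\mathcal G_J$. Now repeat. The process stops because $\mathcal G_J$ has finitely many elements of area less than $E_0$.
\end{proof}

\section{Period identities}\label{sec-id}

In this section $L\subset\C^n$ is a Lagrangian torus with $\Omega=\frac12\mu+d\,l$, where $d\ge1$ and $l\in H^1(L;\Z)$. For type $(1,s)$ with $s\ge2$ we have $d=s-1$, and $\ker l$ has rank $n-1$. For type $(1,1)$ we take $l=0$ and $d=1$.

Given $\nu^1,\dots,\nu^m\in\Z^n_{\ge0}$, put
\[ W_{\rm st}=x_1+\dots+x_n+\sum_{i=1}^mt_i\,x^{-\nu^i}. \]
Assign weight $1$ to each $x_k$, weight $|\nu^i|+1$ to $t_i$, and weight $\mu(\gamma)/2$ to $z^\gamma$ for $\gamma\in H_1(L;\Z)$. We write $\ct$ for the constant term in $x$ or in $z$, with the $t_i$ treated as parameters.

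\begin{prop}\label{prop-id}
Suppose $h_L(\nu^i)<|\nu^i|+\eta_i$ with $\eta_i\le1$, for $1\le i\le m$. Then there is $W\in\C[\ker l][t_1,\dots,t_m]$ of weight $1$ whose monomials $z^\gamma t^j$ satisfy $\sum_i(1-\eta_i)j_i<1$, and such that
\begin{equation}\label{eq-id1}
\ct e^W=\ct e^{W_{\rm st}}.
\end{equation}
If moreover $h_L(\nu^0)<|\nu^0|+dq$ for some $\nu^0\in\Z^n_{\ge0}$ and $q\in\N$, then $W$ can be chosen together with $g\in\C[\ker l][t_1,\dots,t_m]$, all of whose monomials have weight less than $q-|\nu^0|$, such that
\begin{equation}\label{eq-id2}
\ct\big(g\,e^W\big)=\ct\big(x^{-\nu^0}e^{W_{\rm st}}\big).
\end{equation}
\end{prop}

The proof occupies this section. If $\nu^0$ is not given, choose it arbitrarily and take $q$ large. The index $i$ now runs from $0$ to $m$.

\subsection{The compactification}
Let $T\subset\C^n$ be the product of circles of area $1$, and let $L'\subset\C^{2n}$ be $L\times T$ or $T\times L$. Extend the $\nu^i$ by zeros to $\Z^{2n}$, so that they always refer to the first factor. Choose a $U(2n)$-invariant K\"ahler form on $\C P^{2n}\supset\C^{2n}$ which is standard on a ball about the origin containing $L'$. Let $R_0$ be the area of a line, and continue to write $p$ for the moment map.

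Let $K$ be a large integer, to be fixed below. On $\C P^{2n}\times(\C^{K+1})^{m+1}$, with coordinates $(w_i,y_{i1},\dots,y_{iK})$ on the $i$-th copy of $\C^{K+1}$, consider the torus action generated by
\[ \nu^i\cdot p+\pi|w_i|^2+\sum_a\pi|y_{ia}|^2,\qquad 0\le i\le m. \]
Let $(Z,\omega,J)$ be the K\"ahler reduction at a common level $c>K+\max\nu^i\cdot p$, the maximum being over all $i$ and all of $\C P^{2n}$. It is a smooth $\C P^{2n}$-bundle over $(\C P^K)^{m+1}$. The slice $\{w_i>0\}$ provides Darboux coordinates $(z,y)$, in which we set
\[ \mathcal L=L'\times\{\pi|y_{ia}|^2=1\}. \]
A path in $U(2n)$ which ends at the exchange of the two factors moves one choice of $\mathcal L$ to the other inside this chart. So the two choices are Hamiltonian isotopic in $Z$, and we match their spin structures by the isotopy. By Theorem \ref{thm-fuk} and Proposition \ref{prop-period}, \emph{they have the same periods}, both being computed with $J$.

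\subsection{Classes of holomorphic curves}
A class $\beta\in H_2(Z,\mathcal L;\Z)$ has coordinates $(\gamma,e,j,b)$. Here $\gamma=(\gamma_1,\gamma_2)\in H_1(L';\Z)$ is the $L'$-component of $\partial\beta$. The numbers $e$, $j_i$ and $b_{ia}$ are the intersections with the divisor at infinity of the fibers, with $\{w_i=0\}$ and with $\{y_{ia}=0\}$. We have $\partial\beta=0$ exactly when $\gamma=0$ and $b_{ia}=j_i$ for all $i,a$.

The preimage of $\mathcal L$ in the level set is a product $\tilde L\times\{\pi|y_{ia}|^2=1\}$, where $\tilde L$ lies in the space of $(z,w)$. A holomorphic disk on $\mathcal L$ lifts to a holomorphic disk on this preimage: trivialize the $(\C^*)^{m+1}$-bundle over the disk, and correct the boundary values by solving a Dirichlet problem. The boundary of the lift in $\tilde L$ is $\gamma$ plus $j_i$ times the orbit of the $i$-th circle, summed over $i$. This orbit has Maslov index $2(|\nu^i|+1)$. Thus
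\[ \tfrac12\mu(\beta)=\tfrac12\mu(\gamma)+(2n+1)e+\sum_i(|\nu^i|+1)j_i+|b|. \]

Let $h_i>\max_{L'}\nu^i\cdot p$. Give the $w_i$-plane a rotation invariant area form for which $\{\pi|w_i|^2\le\rho\}$ has area $\rho-(c-K-h_i)$ whenever $\rho\ge c-K-\max_{L'}\nu^i\cdot p$. Then $\tilde L$ is still Lagrangian, and the $i$-th orbit has action $h_i$. Hence every nonconstant disk satisfies
\begin{equation}\label{eq-pos}
\Omega(\gamma)+R_0e+\sum_ih_ij_i+|b|>0.
\end{equation}

Put $\ep=1$ if $L'=L\times T$, and $\ep=0$ if $L'=T\times L$. In both cases we may take
\[ h_0=|\nu^0|+1+\ep(dq-1),\qquad h_i=|\nu^i|+1\quad(i\ge1). \]
Choose $R\ge R_0+1$ with $R-2n-1\in d\,\Z_{\ge0}$, let $\Lambda=2q+2$, and define
\begin{align*}
A(\beta)&=\Omega(\gamma)+Re+\sum_ih_ij_i+|b|,\\
\ell(\beta)&=A(\beta)-\tfrac12\mu(\beta)+\ep j_0=d\,l(\gamma)+(R-2n-1)e+\ep dq\,j_0\ \in d\Z,\\
\kappa(\beta)&=A(\beta)+\Lambda\,\ell(\beta).
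\end{align*}
Here $l$ is evaluated on the $L$-component of $\gamma$. Finally let $C=\max_i|\nu^i|$, and fix $K>(\Lambda+1)CR+q(d+1)$.

\begin{lemma}\label{lem-classes}
Let $0\ne\beta\in\mathcal G_J$.
\begin{enumerate}
\item We have $j\ge0$, $b\ge0$ and $A(\beta)>0$. If $A(\beta)\le1$, or if $A(\beta)\le q(d+1)$ and $e=0$, then any collection of nonconstant curves with total class $\beta$ consists of disks with $e=0$.
\item If $\partial\beta=0$, then $\kappa(\beta)>0$.
\item If $\mu(\beta)\le2$, then either $\ell(\beta)\ge d$, and we call $\beta$ \emph{heavy}, or $\ell(\beta)=\ep j_0=0$, $\mu(\beta)=2$ and $A(\beta)=1$, and we call $\beta$ \emph{basic}.
\end{enumerate}
\end{lemma}

\begin{proof}
A disk has $e,j,b\ge0$ by positivity of intersections, and $A>e$ by (\ref{eq-pos}). A sphere has $j\ge0$. Its homogeneous coordinates in the fiber are sections of $\mathcal O(e)$ and $\mathcal O(e+\sum_i\nu^i_kj_i)$ which do not all vanish, so $e\ge-C|j|$. This inequality therefore holds on all of $\mathcal G_J$.

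Let $\partial\beta=0$. If $j=0$, then $e\ge1$ and $\kappa\ge A\ge R>1$. If $j\ne0$, then $A\ge(K-CR)|j|>q(d+1)$ and $\kappa\ge(K-(\Lambda+1)CR)|j|>0$. This proves (1) and (2).

If $\mu(\beta)\le2$, then $\ell(\beta)>-1\ge-d$, so $\ell(\beta)\ge0$. When $\ell(\beta)=0$ we have $0<A(\beta)=\frac12\mu(\beta)-\ep j_0$, which gives (3).
\end{proof}

\subsection{Proof of Proposition \ref{prop-id}}
Fix $E_0$. By Lemma \ref{lem-classes} and Corollary \ref{cor-gauge}, we may compute the periods from a structure supported in $\mathcal G_J\cap\{\kappa>0\}$. For classes with $e=0$ we write $z^\beta=z^\gamma t^jy^b$.

\smallskip
{\it The basic classes.} These are sums of disks with $e=0$, and so have $l(\gamma)=0$. The lift of such a disk has three components: one in the first factor $\C^n$ together with $w$, one in the second factor $\C^n$, and one in $y$. Accordingly $A=1$ splits into three nonnegative areas. Since one factor of $L'$ is $T$, two of these areas are integers. So one of the three equals $1$, and the other components are constant. Therefore the basic part of $\mathcal W$ is
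\[ \mathcal W^\circ=W_1+W_2+\sum_{i,a}\pm\,y_{ia}, \]
where $W_1$ involves only $\gamma_1$ and $t$, and $W_2$ involves only Maslov $2$ classes $\gamma_2$. The coefficients $\pm1$ come from Theorem \ref{thm-fuk}, since the class of a coordinate disk is indecomposable and regular, with one disk through each point. For $L'=T\times L$ the first component also has boundary on a product torus, and the same argument gives
\begin{equation}\label{eq-toric}
W_1=\sum_{k=1}^n\pm\,x_k+\sum_{i=0}^m\pm\,t_ix^{-\nu^i}.
\end{equation}
For $L'=L\times T$, the polynomial $W_1$ lies in $\C[\ker l][t_1,\dots,t_m]$ and has weight $1$. Its monomials satisfy $\sum_i(1-\eta_i)j_i<1$, by (\ref{eq-pos}) applied with $h_i=|\nu^i|+\eta_i$ for $i\ge1$.

\smallskip
{\it The other classes.} Write $Ge^{\mathcal W}=G'e^{\mathcal W^\circ}$. Let $z^\beta\neq1$ occur in $G'$ and put $P=\mu(\beta)/2$. By Proposition \ref{prop-period} (1), $\beta$ is a sum of classes with $\kappa>0$, at least $P$ of which are heavy. Hence
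\begin{equation}\label{eq-count}
\max\{0,\Lambda dP\}<\kappa(\beta)=P-\ep j_0+(\Lambda+1)\ell(\beta).
\end{equation}
This rules out $\ell(\beta)=0$. If $\ell(\beta)=dq$, it gives $P<(\Lambda+1)dq/(\Lambda d-1)<q+1$.

\smallskip
{\it The periods.} Let $\alpha_j$ be the class with $\partial\alpha_j=0$, $e=0$ and given $j=(j_0,\dots,j_m)$, where $j_0\le1$ and $\omega(\alpha_j)<E_0$. A term $z^\beta$ of $G'$ which contributes to $\Pi(\alpha_j)$ has $e=0$ and $\ell(\beta)=\ep dq\,j_0$. Below, $\pm$ denotes a sign of the form $\prod_i(\pm1)^{j_i}$, and $[t^j]$ extracts a coefficient.

If $\ep j_0=0$, only the term $1$ of $G'$ contributes. Positive powers of $W_2$ have no constant term, so
\begin{equation}\label{eq-per0}
\prod_i(j_i!)^K\ \Pi(\alpha_j)=\pm\,[t^j]\ct e^{W_1}.
\end{equation}

Let $\ep=j_0=1$. Then $\beta$ has $j_0=1$, $l(\gamma)=0$ and $P\le q$. Also $A(\beta)=P-1+dq<q(d+1)$, so $\beta$ is a sum of disks with $e=0$. The second factor is $T$, so $\gamma_2\ge0$. Thus only terms with $\gamma_2=0$ contribute, and $W_2$ again drops out. Write the sum of these terms as $t_0\sum_bg_b\,y^b$. The monomials of $t_0g_b$ have weight at most $q-|b|$. Extracting the coefficient of $\prod y_{ia}^{j_i}$ gives
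\[ \prod_i(j_i!)^K\ \Pi(\alpha_j)=\pm\sum_bQ_b(j)\,[t^j]\ct\big(t_0g_b\,e^{W_1}\big), \]
where $Q_b(j)$ is, up to a constant sign, $\prod_{i,a}j_i(j_i-1)\cdots(j_i-b_{ia}+1)$. This polynomial has degree $|b|$. Multiplication by $j_i$ is the operator $t_i\partial/\partial t_i$, and each application raises the weight of the factor in front of $e^{W_1}$ by at most $1$. Hence
\begin{equation}\label{eq-per1}
\prod_i(j_i!)^K\ \Pi(\alpha_j)=\pm\,[t^j]\ct\big(t_0g\,e^{W_1}\big),
\end{equation}
where the monomials of $t_0g$ have weight at most $q$. So those of $g$ have weight less than $q-|\nu^0|$.

\smallskip
{\it Conclusion.} Compare (\ref{eq-per0}) and (\ref{eq-per1}) for $L\times T$ with (\ref{eq-per0}) and (\ref{eq-toric}) for $T\times L$. The signs are absorbed by substitutions $x_k\mapsto\pm x_k$ and $t_i\mapsto\pm t_i$. We obtain $W$ and $g$ for which (\ref{eq-id1}) and (\ref{eq-id2}) hold up to an order in $t$ that tends to infinity with $E_0$.

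By Gromov compactness for the lifts, only finitely many sums of disks with $e=0$ have $A\le q(d+1)$. So $(W,g)$ lies in a finite dimensional vector space independent of $E_0$. The identities up to each order define a decreasing sequence of nonempty algebraic subsets of this space. The sequence stabilizes, so some pair $(W,g)$ satisfies them to all orders. \qed

\section{Laurent polynomials with prescribed periods}\label{sec-laurent}

This section is purely algebraic. We write $Y$ for a complex torus whose coordinates $z_i$ have integer weights, and put $\varpi=\bigwedge_id\log z_i$.

\subsection{Monodromy}

\begin{prop}\label{prop-mum}
Let $n\ge2$, $\nu\in\N^n$ and $\dim Y=n-1$, and give $t$ the weight $M=|\nu|+1$. No $W\in\C[Y][t]$ of weight $1$ satisfies $\ct e^W=\ct e^{x_1+\dots+x_n+tx^{-\nu}}$.
\end{prop}

\begin{proof}
Otherwise, comparing weights,
\[ \Phi(t):=\sum_k\ct W^k=\sum_j\frac{(Mj)!}{j!\,\prod_i(\nu_ij)!}\,t^j. \]
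This series is hypergeometric. Its upper parameters are $k/M$ with $1\le k\le M$, and its lower parameters are $1$ and $k/\nu_i$ with $1\le k\le\nu_i$. After cancelling common parameters, $1$ remains $n$ times among the lower ones. By \cite[Proposition 3.3 and Theorem 3.5]{BH}, the reduced equation has irreducible monodromy, and its local monodromy at $0$ is conjugate to a companion matrix. So the local monodromy has a Jordan block of size $n$. By irreducibility, the differences of branches of $\Phi$ span all solutions.

On the other hand, for small $t$ the function $\Phi$ is a constant times the integral of $\varpi/(1-W)$ over the torus $\{|z_i|=\delta^{{\rm wt}(z_i)}\}$, with $\delta$ small. The hypersurface $\{W=1\}\subset Y\times\C$ is smooth by Euler's identity. Outside finitely many values of $t$ its fibers $Y_t$ are smooth of dimension $n-2$, and the pairs $(Y,Y_t)$ form a locally trivial family. Transport around a loop changes the integration cycle by a cycle which is null-homologous in $Y$, hence by a Leray tube over a cycle in $Y_t$. So the differences of branches of $\Phi$ are periods of a residue form on $Y_t$, and the hypergeometric local system is a subquotient of $H_{n-2}(Y_t;\C)$. By the monodromy theorem for smooth, possibly open, varieties \cite[Section 14]{Katz}, the Jordan blocks on this group have size at most $n-1$. This is a contradiction.
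\end{proof}

\subsection{Polynomial curves}
Call a tuple of Laurent polynomials $f:Y\to\C^m$ \emph{balanced} if $0$ lies in the interior of the convex hull of all their exponents. Let $S_f$ be the set of finite limits of $f(P_k)$, for sequences $P_k$ leaving every compact subset of $Y$. It is a closed algebraic set of dimension less than $\dim Y$, and $f$ is finite over its complement. A \emph{polynomial curve} is a nonconstant polynomial map $\C\to\C^m$. The first part of the next lemma is an analogue for tori of a theorem of Jelonek \cite{Jel}.

\begin{lemma}\label{lem-curves}
Let $f$ be balanced.
\begin{enumerate}
\item The set $S_f$ is a union of polynomial curves of bounded degree.
\item Suppose that $f$ is birational onto its image, whose closure we denote by $\nabla$. Then polynomial curves in $\nabla$ of bounded degree cannot cover a Zariski dense subset of $\nabla$.
\end{enumerate}
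\end{lemma}

\begin{proof}
(1) Let $P_k\to\infty$ with $f(P_k)$ convergent. Choose a real vector $\xi$ such that the numbers $\xi\cdot\gamma$ are distinct as $\gamma$ runs over $0$ and the exponents of $f$. The curves $u_k(\tau)=f(P_ke^{\tau\xi})$ solve the equation $\prod_\gamma(\partial_\tau-\xi\cdot\gamma)u=0$, of order $\rho$ say. Since $f$ is balanced, the largest of their nonconstant coefficients tends to infinity. All norms on the space of solutions are equivalent, so there are $\delta_k\to0$ with $\max_{|\tau|\le\delta_k}|u_k(\tau)-u_k(0)|=1$.

The curves $u_k(\delta_k\tau)$ have bounded initial data by the Cauchy estimates, and they solve equations which converge to $\partial_\tau^\rho u=0$. So a subsequence converges locally uniformly to a polynomial curve of degree less than $\rho$ through $\lim f(P_k)$. It lies in $S_f$, because $P_ke^{\delta_k\tau\xi}\to\infty$ for each $\tau$.

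(2) Otherwise there is a dominant morphism $\C\times B\to\nabla$, with $B$ smooth and irreducible of dimension $\dim\nabla-1$. The $z_i$ become rational functions on $\C P^1\times B$, and $\varpi$ becomes a nonzero top form with at most simple poles. Suppose it has a pole along a prime divisor $D$. After a monomial change of coordinates, $z_2,z_3,\dots$ have order $0$ along $D$. The residue is nonzero, so $z_1$ has nonzero order and $z_2,z_3,\dots$ are algebraically independent on $D$. Hence the order of a Laurent polynomial along $D$ is the least order of its monomials. Since $f$ is balanced, it has a pole along $D$, and so $D=\{\infty\}\times B$. But a nonzero $1$-form on $\C P^1$ has at least two poles, counted with multiplicity.
\end{proof}

\subsection{Orders of poles}

\begin{prop}\label{prop-pole}
Let $\nu^1,\dots,\nu^{m-1}\in\Z_{\ge0}^{m-1}\times\{0\}$ be linearly independent, let $\nu^m\in\Z_{\ge0}^{m-1}\times\{1\}$, and put $W'=\sum_{k=1}^mx_k+\sum_{i=1}^mt_ix^{-\nu^i}$. Let $\dim Y=m$. Suppose that $W\in\C[Y][t_1,\dots,t_m]$ has weight $1$, has total degree at most $1$ in $t_1,\dots,t_{m-1}$, and satisfies $\ct e^W=\ct e^{W'}$. Let $\theta$ be a Laurent monomial in $x$. Then there is no $g\in\C[Y][t_1,\dots,t_m]$, with all monomials of smaller weight than $\theta$, such that $\ct(ge^W)=\ct(\theta e^{W'})$.
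\end{prop}

\begin{proof}
Suppose that $g$ exists.

\smallskip
{\it Step 1: a differential equation.} Set $t_m=1$ and write $W=f_0+\sum_{i=1}^{m-1}t_if_i$ and $W'=\phi_0+\sum_{i=1}^{m-1}t_i\phi_i$. This defines $f:Y\to\C^m$ and $\phi:(\C^*)^m\to\C^m$. For a Laurent polynomial $a$ put
\[ [a]_f=\ct\big(a\,e^{\lambda_0f_0+\dots+\lambda_{m-1}f_{m-1}}\big)\in\mathcal M=\C[[\lambda_0,\dots,\lambda_{m-1}]], \]
and define $[a]_\phi$ likewise. Make $\mathcal M$ a module over the differential operators in $y_0,\dots,y_{m-1}$, with $y_i$ acting as $\partial/\partial\lambda_i$ and $\partial_i=\partial/\partial y_i$ acting as $-\lambda_i$. Then $y_i[a]_f=[f_ia]_f$.

In the two given identities, scale each variable by $\lambda_0$ to the power of its weight, and then put $t_m=1$ and $t_i=\lambda_i/\lambda_0$. The first becomes $[1]_f=[1]_\phi$. Multiplied by a suitable power of $\lambda_0$, the second becomes
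\begin{equation}\label{eq-D}
\sum_{|\alpha|<M}\partial^\alpha[g_\alpha]_f=\partial_0^M[\theta]_\phi
\end{equation}
for some $M$ and some $g_\alpha\in\C[Y]$. The strict inequality $|\alpha|<M$ comes from the hypothesis on the weights of $g$.

\smallskip
{\it Step 2: $f$ is dominant and balanced.} The map $\phi$ is dominant. It is also balanced, since $o\ge0$ and $\nu^i\cdot o\le0$ for all $i$ force $o=0$.

We claim that $Q(y)[1]_\phi\ne0$ for every polynomial $Q\ne0$. Otherwise let $\psi$ be a generic linear combination of the $\phi_i$. For large $k$ the Newton polytope of $Q(\phi)\psi^k$ contains $0$, while all its positive powers have zero constant term. This is impossible by the theorem of Duistermaat and van der Kallen \cite{DvK}.

Since $[1]_f=[1]_\phi$, it follows that $f$ is dominant. If $f$ were not balanced, its exponents would lie in a closed rational half-space with $0$ on its boundary. Then $[1]_f$ would depend only on the terms with exponents in the boundary hyperplane. These form $m$ Laurent polynomials in $m-1$ variables, and a relation $Q$ among them would annihilate $[1]_f$. So $f$ is balanced.

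\smallskip
{\it Step 3: passing to algebraic functions.} Let $\K=\C(y_0,\dots,y_{m-1})$. Through $f$, the field $\C(Y)=\K\otimes_{\C[y]}\C[Y]$ is a finite extension of $\K$. Define $\Delta_f$ by $df_0\wedge\dots\wedge df_{m-1}=\Delta_f\varpi$. Exact forms have zero constant term, so $[\Delta_f\,\partial_ia]_f=-\lambda_i[\Delta_fa]_f$ for $a\in\C[Y]$. Hence $a\mapsto[\Delta_fa]_f$ extends to a $\bar\K$-linear map $\bar\K\otimes_\K\C(Y)\to\bar\K\otimes_{\C[y]}\mathcal M$ which commutes with the $\partial_i$. Its source is a product of copies of $\bar\K$, one for each $\K$-embedding $\iota:\C(Y)\to\bar\K$, and the $\partial_i$ annihilate its idempotents. The same applies to $\phi$. So
\[ [a]_f=\sum_\iota\iota(a/\Delta_f)\,v_\iota,\qquad[a]_\phi=\sum_\jmath\jmath(a/\Delta_\phi)\,v'_\jmath, \]
with vectors $v_\iota$, $v'_\jmath$ annihilated by all the $\partial_i$.

The involution $x_m\mapsto x^{-\nu^m}$ preserves $\phi$, and changes the sign of
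\[ \Delta_\phi={\rm const}\cdot\phi_1\cdots\phi_{m-1}\,\big(x_m-x^{-\nu^m}\big). \]
It therefore groups the embeddings $\jmath$ into pairs. By Step 2, $[1]_\phi\neq0$ in $\bar\K\otimes\mathcal M$. So $v'_{\jmath_+}\ne v'_{\jmath_-}$ for some pair $\jmath_\pm$. Vectors annihilated by the $\partial_i$ which are independent over $\C$ remain independent over $\bar\K$. Taking a suitable coordinate of (\ref{eq-D}), we obtain an identity in $\bar\K$,
\begin{equation}\label{eq-alg}
\sum_{|\alpha|<M}\partial^\alpha\sum_\iota c_\iota\,\iota(g_\alpha/\Delta_f)=\partial_0^M\sum_\jmath c'_\jmath\,\jmath(\theta/\Delta_\phi),
\end{equation}
with constants $c_\iota,c'_\jmath\in\C$ and $c'_{\jmath_+}\ne c'_{\jmath_-}$.

\smallskip
{\it Step 4: the discriminant.} The map $\phi$ ramifies, with index $2$, exactly along the subgroup $U=\{x_m=x^{-\nu^m}\}$. Let $U_0$ be the identity component of $U$, and let $\nabla$ be the closure of $\phi(U_0)$. The functions $\phi_1,\dots,\phi_{m-1}$ are local coordinates on $U_0$. So $\nabla$ is a hypersurface, transverse to $\partial_0$ at a general point.

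If $x\in U_0$, $\zeta\in U$ and $\phi(\zeta x)=\phi(x)$, then $\zeta$ lies in a fixed finite group, and
\[ \sum_{k<m}(\zeta_k-1)x_k+2(\zeta_m-1)x_m=0. \]
The characters $x_1,\dots,x_m$ are distinct on $U_0$, so $\zeta=1$ for general $x$. Thus over a general point of $\nabla$ there is exactly one ramification point. In particular $\phi|_{U_0}$ is birational onto its image. It is balanced, because $\phi$ is balanced and has positive coefficients.

If $\nabla\subset S_f$, then $\nabla$ is an irreducible component of $S_f$. By Lemma \ref{lem-curves} (1), its general point then lies on a polynomial curve in $\nabla$ of bounded degree. This contradicts Lemma \ref{lem-curves} (2) for $\phi|_{U_0}$. So $f$ is finite over a general point of $\nabla$, and the same holds for $\phi$.

\smallskip
{\it Step 5: the contradiction.} Extend the order of vanishing along $\nabla$ from $\K$ to $\bar\K$, in such a way that its pullback by $\jmath_+$ is centered on $U_0$. By Step 4, its pullback by any $\iota$ is centered on a divisor of $Y$ itself. If $e$ is the ramification index there, $\iota(\Delta_f)$ has order $1-1/e$. So $\iota(g_\alpha/\Delta_f)$ has order greater than $-1$. Each derivative lowers the order by at most $1$, and the left side of (\ref{eq-alg}) has order greater than $-M$.

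On the right side, the terms with $\jmath\ne\jmath_\pm$ have nonnegative order. The two terms $\jmath_\pm(\theta/\Delta_\phi)$ have order $-\frac12$ and opposite leading coefficients. As $c'_{\jmath_+}\ne c'_{\jmath_-}$, the sum has order exactly $-\frac12$. Since $\partial_0$ is transverse to $\nabla$, the right side has order $-M-\frac12$. This is the desired contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

\subsection{Obstruction}

\begin{proof}[Proof of Theorem \ref{thm-2}]
(1) If $h_L(\nu)<|\nu|$, apply Proposition \ref{prop-id} with $m=1$, $\nu^1=\nu$ and $\eta_1=0$. Then $W$ does not depend on $t_1$, whereas $\ct e^{W_{\rm st}}$ does.

(2) If $h_L(\nu)<|\nu|+1$, apply it with $\eta_1=1$. Since $\ker l$ has rank $n-1$, the resulting $W$ contradicts Proposition \ref{prop-mum}.

(3) Write $\nu=(\nu',q)$ with $\nu'\in\N^{n-1}$. If the conclusion fails, then $h_L(\nu)<|\nu|+dq$. Apply Proposition \ref{prop-id} with $m=n-1$, $\nu^0=\nu$, $\eta_i=\frac12$ for $i<m$ and $\eta_m=1$. Then $W$ has total degree at most $1$ in $t_1,\dots,t_{m-1}$. We have $W_{\rm st}=W'+x_n$, with $W'$ as in Proposition \ref{prop-pole}. Taking the constant term in $x_n$ first, we get
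\[ \ct e^W=\ct e^{W'},\qquad\ct\big(q!\,g\,e^W\big)=\ct\big(x^{-\nu'}e^{W'}\big). \]
The monomials of $g$ have weight less than $q-|\nu|=-|\nu'|$. This contradicts Proposition \ref{prop-pole}.
\end{proof}

\subsection{Existence}

\begin{prop}\label{prop-exist}
For any $0<a_1\le\dots\le a_n$, define $r_0$ as in Theorem \ref{thm-1}. If $0<r<r_0$ and $s\ge2r$, then $(r,s)\in{\rm Sh}^+(E(a))$.
\end{prop}

\begin{proof}
The slice of $E(a)$ where $p_1=\dots=p_{n-2}=r$ contains the product of $n-2$ circles of area $r$ with $E(2r',3r')$, for some $r'>r$. After rescaling, it suffices to find a torus of type $(r,s)$ in $E(2,3)$ for each $r<1$. We combine Mohnke's construction of tori from the Reeb and Liouville flows \cite{Moh} with a thin punctured torus, as used by Guth \cite{Guth}.

Let $\lambda$ be the radial Liouville form. Its Reeb flow $\varphi_t$ on $\partial E(2,3)$ multiplies $z_1^2+z_2^3$ by $e^{2\pi it}$. So the surface $\{z_1^2+z_2^3>0\}\subset\partial E(2,3)$ is transverse to the flow, with return time $1$. It is the Milnor fiber of the cusp, a punctured torus bounded by a Reeb orbit. Removing a thin collar gives a Liouville domain $(\Sigma,\alpha)$, where $\alpha=\lambda|_\Sigma$. Let $\psi$ be its Liouville flow, and choose $0<\delta<1-r$. The map
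\[ \Psi:\Sigma\times(0,1)\times(\delta,1)\to E(2,3),\qquad\Psi(x,t,\rho)=\sqrt\rho\ \varphi_t\big(\psi_{\log(\delta/\rho)}(x)\big) \]
is an embedding with $\Psi^*\lambda=\delta\alpha+\rho\,dt$.

Take a circle $C_1$ enclosing area $r$ in the rectangle $(0,1)\times(\delta,1)$, and a nonseparating circle $C_2\subset\Sigma$. Then $\Psi(C_2\times C_1)$ is a Lagrangian torus on which $[C_1]$ has Maslov index $2$ and area $r$. Complete $[C_1]$ to a Maslov $2$ basis by a class $[C_2]+j[C_1]$. There is an annulus in $\Sigma$ whose core meets $C_2$ once. An area preserving flow supported in this annulus, with nonzero flux, changes $\int_{C_2}\alpha$ by any prescribed amount and leaves the Maslov class unchanged. So the area of the second basis element can be made equal to $s$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{thm-3}]
The inequality is equivalent to the inclusion. Conversely, a symplectic embedding of a contractible domain preserves the area and Maslov classes of the tori in it. So an embedding of $P(1,\dots,1,s)$ gives $(\rho,\rho s)\in{\rm Sh}^+(E(a))$ for all $\rho<1$. When $\rho\ge r_0$, Theorem \ref{thm-1} yields $\rho\,(\sum_{i<n}1/a_i+s/a_n)<1$. Now let $\rho\to1$.
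\end{proof}

\end{document}
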